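# Necessary and sufficient conditions in the Dobrushin–Major theorem for vector valued Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-central limit theorem of Dobrushin–Major and Taqqu, and Major's vector valued version of it, assume that the covariance is regularly varying pointwise. We replace this hypothesis by a necessary and sufficient condition, for every Hermite order $k$. The nonlinear block sums converge if and only if the linear block sums converge, up to a sign character, and one further variance has the right asymptotics. For even $k$ this is equivalent to regular variation of the covariance in $\ell^k$-mean, and also to convergence of the second and fourth moments.

## 1. Introduction

Let $X(p)$, $p\in\mathbb Z^\nu$, be a centred stationary Gaussian field with values in $\mathbb R^d$. Put $r(p)=E X(p)X(0)^\top$ and assume $r(0)=I$. Fix an integer $k\ge2$, a number $0<\alpha<\nu/k$ and a positive slowly varying function $L$. Put $\rho_N=N^{-\alpha}L(N)$.

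Let $R(x)=a(x/|x|)|x|^{-\alpha}$ be a non-zero positive definite $d\times d$ kernel, with $a$ real and continuous. It is the covariance kernel of a generalized Gaussian field $Y$, with matrix spectral measure $G$ and random spectral measure $Z=(Z_1,\dots,Z_d)$.

Let $\mathcal H_k$ be the span of the Hermite products $H_{k_1}(x_1)\cdots H_{k_d}(x_d)$ with $\sum k_j=k$. It contains the functions $h_v(x)=H_k(v\cdot x)$, $|v|=1$. For bounded $\varphi$ with compact support put

$$S_N(H,\varphi)=N^{-\nu}\rho_N^{-k/2}\sum_p\varphi(p/N)H(X(p)).$$

Write $\hat\varphi(\xi)=\int e^{ix\cdot\xi}\varphi(x)\,dx$ and $\xi_+=\xi_1+\dots+\xi_k$. For a Hermite product $H$ put

$$S(H,\varphi)=\int\hat\varphi(\xi_+)\,Z_{j_1}(d\xi_1)\cdots Z_{j_k}(d\xi_k),$$

where the index $j$ occurs $k_j$ times, and extend linearly to $\mathcal H_k$. A *box* $Q$ is a product of bounded intervals $[s_i,t_i)$. We identify a box with its indicator.

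### Known results

Theorem 1.2 of Major [M1], proved in [M2], states that if

$$\|r(p)-L(|p|)R(p)\|=o\big(|p|^{-\alpha}L(|p|)\big)\qquad(|p|\to\infty),\tag{1}$$

then $S_N(H,[0,1)^\nu)\to S(H,[0,1)^\nu)$ in law for every $H\in\mathcal H_k$. The paper [M2] also treats functions of Hermite rank $k$ and convergence of processes. It corrects a statement of Arcones [A]. The scalar case is due to Dobrushin and Major [DM] and Taqqu [T1, T2].

Recent extensions cover anisotropic domains [LMNP] and Hilbert space valued sequences [DRZ]. They also give sufficient conditions, which prescribe pointwise asymptotics for the covariance or the spectral density. Necessary and sufficient conditions are known for the variance of linear sums [DU] and for Gaussian limits [NP, NV]. I know of no converse to the non-central theorem, even for $\nu=d=1$.

### New results

A *sign character* is a function $\chi(p)=(-1)^{j\cdot p}$ with $j\in\{0,1\}^\nu$. If $\chi^k=1$, then replacing $X$ by $\chi X$ leaves $S_N(H,\varphi)$ unchanged for $H\in\mathcal H_k$. Any necessary condition must allow for this. For odd $k$, the relation $\chi^k=1$ forces $\chi=1$.

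**Theorem 1.** *With no further assumption on $r$, the following are equivalent.*

**(A)** *The family $S_N(H,Q)$, indexed by $H\in\mathcal H_k$ and boxes $Q$, converges to $S(H,Q)$ in finite-dimensional distributions.*

**(B)** *There is a sign character $\chi$ with $\chi^k=1$ such that, for all boxes $Q,Q'$,*

$$\frac1{N^{2\nu}\rho_N}\sum_{p\in NQ,\;q\in NQ'}\chi(p-q)\,r(p-q)\to\int_Q\int_{Q'}R(x-y)\,dy\,dx,\tag{B1}$$

$$\frac1{N^{2\nu}\rho_N^k}\sum_{p,q\in NQ}\big(\operatorname{tr}r(p-q)\big)^k\to\int_Q\int_Q\big(\operatorname{tr}R(x-y)\big)^k\,dy\,dx.\tag{B2}$$

*If $k$ is even, they are also equivalent to each of the following.*

**(C)** *For some sign character $\chi$ with $\chi^k=1$,*

$$\sum_{0<|p|\le N}\|\chi(p)r(p)-L(N)R(p)\|^k=o(N^\nu\rho_N^k).$$

**(D)** *The mixed moments of orders two and four of the family in (A) converge to those of the limit.*

*If $k$ is odd, (C) implies (A), but the converse fails in general.*

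By Potter's bounds, (1) implies (C) with $\chi=1$. So Theorem 1 contains Major's theorem.

For scalar sequences and even $k$, one marginal already decides the question.

**Theorem 2.** *Let $\nu=d=1$ and let $k$ be even. Put $S_N=S_N(H_k,[0,1))$ and $S_0=S(H_k,[0,1))$. If $ES_N^2\to ES_0^2$, then $\limsup ES_N^4\le ES_0^4$. Moreover,*

$$S_N\to S_0\text{ in law}\iff ES_N^2\to ES_0^2\text{ and }ES_N^4\to ES_0^4\iff\text{(C)}.$$

Thus, once the variance converges, the limiting kurtosis lies between $3$ and the kurtosis of the Hermite law. By [NP] the lower end characterizes the central limit theorem. Theorem 2 shows that the upper end characterizes the non-central one.

**Theorem 3.** *Let $H$ be centred and square integrable for the standard Gaussian measure, with Hermite rank $k$ and projection $H^{(k)}$ on $\mathcal H_k$.*

*(i) Under (C), $S_N(H,Q)\to S(H^{(k)},Q)$ in finite-dimensional distributions.*

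*(ii) Let $d=1$, let $k$ be even and let $r(p)\to0$. Then this convergence, for any one such $H$, implies (C). If also $\nu=1$, convergence for $Q=[0,1)$ is enough.*

**Example.** Let $\nu=2$, $d=1$, $L=1$, $R(x)=\frac12|x|^{-\alpha}$ and

$$r(p)=\tfrac12(1+|p|^2)^{-\alpha/2}+\tfrac12(-1)^{p_1}\mathbf 1_{\{p_2=0\}}.$$

Both summands are positive definite. Condition (1) fails, since $r$ does not even tend to zero. The axis $p_2=0$ contributes order $N$ to the sum in (C), so (C) holds exactly when $k\alpha<1$.

Now let $k$ be odd and $1/k\le\alpha<1/(k-1)$. The second summand and its $k$-th power alternate in sign, so they contribute $O(N)$ to the double sums in (B1) and (B2). The mixed terms of $r^k$ contribute $O(N^{3-\alpha})=o(N^{4-k\alpha})$. Hence (B) holds and (C) fails.

**Method and scope.** The sufficiency of (B) follows the spectral method of [DM]. The main new part is necessity.

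For even $k$ we study near-equality in Finner's inequality, and then use a version of the linearity test of [BLR]. For odd $k$ we recover $Y$ from the cubic variation of the limit field. This is suggested by the reproduction property of quadratic variations of Hermite processes [CTV]. We then control contractions by a fourth cumulant, as in [NP].

We work with finite $d$ and a common exponent $\alpha$, so our results do not contain those of [DRZ]. We do not claim Theorem 2 for odd $k$.

## 2. Preliminaries

### Notation

Let $\Lambda_N=N^{-1}\mathbb Z^\nu$, and let $m_N$ give mass $N^{-\nu}$ to each point of $\Lambda_N$. For a field $W_N$ on $\Lambda_N$ write $W_N(\varphi)=\int\varphi W_N\,dm_N$.

The field $X_N(x)=\rho_N^{-1/2}X(Nx)$ has covariance $r_N(x)=r(Nx)/\rho_N$. Its spectral measure $G_N$ and random spectral measure $Z_N$ live on the torus $T_N=[-\pi N,\pi N)^\nu$. Put $\mu_N=\operatorname{tr}G_N$ and $\mu=\operatorname{tr}G$. For $v\in\mathbb R^d$ write $R^v=v^\top Rv$, and similarly $r_N^v$, $G_N^v$, $G^v$.

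Functions on $\Lambda_N$ are extended to $\mathbb R^\nu$ as constants on lattice cells. We have $\rho_NR(p/N)=L(N)R(p)$ and $N^\nu\rho_N^k\to\infty$, and $L$ is slowly varying. Hence the estimate in (C) is equivalent to

$$\chi(N\cdot)\,r_N\to R\quad\text{in }L^k_{\rm loc}(\mathbb R^\nu).\tag{2}$$

In particular (C) implies (B), for every $k$.

Put $\hat\varphi_N(\xi)=\int e^{ix\cdot\xi}\varphi\,dm_N$ and $w(\xi)=\prod_{i=1}^\nu(1+|\xi^{(i)}|^2)^{-1}$. We use three elementary facts.

- For boxes and for $\varphi\in C_c^\infty$, $\hat\varphi_N\to\hat\varphi$ locally uniformly.
- On $T_N$ we have $|\hat Q_N|^2\le Cw$, uniformly over boxes in a bounded set.
- For $\varphi\in C_c^\infty$, Poisson summation gives $\hat\varphi_N=\sum_j\hat\varphi(\cdot+2\pi Nj)$. So $\hat\varphi_N$ decays on $T_N$ faster than any power, uniformly in $N$.

### Standard tools

Multiple integrals are those of the underlying Gaussian Hilbert space, so spectral measures may have atoms. For (F1) and (F2) see [J, PT].

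**(F1)** On a fixed finite sum of Wiener chaoses all $L^p$ norms, $p<\infty$, are equivalent, and tight sequences are bounded in every $L^p$. So convergence in law implies convergence of all moments.

**(F2)** Products and moments of multiple integrals are sums over loopless diagrams. Joint cumulants are sums over connected diagrams. A diagram without free legs is bounded by the product of the $L^2$ norms of its kernels. Also

$$E\Big|\int f\,Z_{j_1}(d\xi_1)\cdots Z_{j_k}(d\xi_k)\Big|^2\le k!\int|f|^2\,d\mu^{\otimes k}.$$

**(F3)** (Finner [F].) For a loopless multigraph with all degrees equal to $k$, and any product measure,

$$\int_{\prod Q_i}\prod_{e=ij}|f_e(x_i,x_j)|\le\prod_{e=ij}\|f_e\|_{L^k(Q_i\times Q_j)}.$$

If the degrees are at most $k$ and the $Q_i$ have finite measure, this holds up to a constant factor.

Mollifying $Y$ and passing to the limit with (F3) gives

$$\int|\hat\varphi(\xi_+)|^2d\mu^{\otimes k}=\iint\varphi(x)\varphi(y)(\operatorname{tr}R(x-y))^k\,dx\,dy<\infty,\tag{3}$$

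$$E\prod_iS(h_{v_i},\varphi_i)=\sum_{\text{diagrams}}\int\prod_i\varphi_i(x_i)\prod_{\text{edges }ij}v_j^\top R(x_j-x_i)v_i\,dx.\tag{4}$$

The same formulas hold for $S_N$, with $r_N$, $\mu_N$ and $m_N$.

The definition of $S$, these formulas, and Lemmas 2 and 3 below use only that $R$ is non-zero, positive definite and in $L^k_{\rm loc}$. All lemmas also hold along subsequences.

**Lemma 1.** *Let $\sigma_N$ be finite positive measures on $T_N$. If $\int|\hat Q_N|^2d\sigma_N\to0$ for every box $Q$, then $\int w\,d\sigma_N\to0$.*

*Proof.* For $|\theta|\le\pi$ and $N\ge2$,

$$\frac1N\sum_{M=1}^N\sin^2(M\theta/2)\ge c\min(1,N^2\theta^2).$$

Indeed, if $N|\theta|\le2\pi$, use the terms with $M\le N/2$. Otherwise use $|\sum_M\cos M\theta|\le\pi/|\theta|\le N/2$.

For $Q^t=\prod[0,t_i)$ it follows that $\int_{(0,1]^\nu}|\hat Q^t_N|^2dt\ge cw$ on $T_N$. So the functions

$$t\mapsto\int|\hat Q_N^t|^2d\sigma_N\Big/\int w\,d\sigma_N$$

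are uniformly bounded and have integral at least $c$. If $\int w\,d\sigma_N$ stayed away from zero along a subsequence, they would tend to zero pointwise. This contradicts dominated convergence. ∎

**Lemma 2.** *Let $W_N$ be centred square integrable stationary vector fields on $\Lambda_N$, with spectral measures $\Sigma_N$. Let $W$ be a generalized stationary field with locally integrable covariance kernel and spectral measure $\Sigma$. Suppose that the covariances of the box sums $W_N(Q)$ converge to those of the $W(Q)$. Then:*

*(a) $\sup_N\int w\,d\operatorname{tr}\Sigma_N<\infty$, and $\Sigma_N\to\Sigma$ vaguely.*

*(b) $\|W_N(\varphi)\|_2\le C_T\|\partial_1\cdots\partial_\nu\varphi\|_{L^1}$ for $\varphi\in C_c^\infty((-T,T)^\nu)$.*

*(c) If the box sums converge in finite-dimensional distributions, then so do the $W_N(\varphi)$, $\varphi\in C_c^\infty$.*

*Proof.* If the integrals in (a) were unbounded, dividing $\operatorname{tr}\Sigma_N$ by them would contradict Lemma 1. So $\|W_N(Q)\|_2$ is bounded uniformly over $N$ and over boxes in a bounded set.

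The identity

$$\varphi=(-1)^\nu\int_{[-T,T]^\nu}\partial_1\cdots\partial_\nu\varphi(t)\,\mathbf 1_{\prod[-T,t_i)}\,dt$$

now gives (b). By dominated convergence it also shows that covariances converge on the span of $C_c^\infty$ and the boxes. Approximating $\varphi$ uniformly by step functions gives (c).

By the uniform decay of $\hat\varphi_N$, every vague limit point $\Sigma'$ satisfies $\int\hat\varphi\overline{\hat\phi}\,d\Sigma'=\int\hat\varphi\overline{\hat\phi}\,d\Sigma$ for all $\varphi,\phi\in C_c^\infty$. Hence $\Sigma'=\Sigma$. ∎

## 3. Sufficiency

If finite positive measures converge vaguely to a finite measure, then their masses converge to its mass if and only if they are tight. So, when $\mu_N\to\mu$ vaguely, (3) shows that (B2) is equivalent to the following statement:

$$\text{for each box }Q,\text{ the measures }|\hat Q_N(\xi_+)|^2\,d\mu_N^{\otimes k}\text{ are tight on }\mathbb R^{k\nu}.\tag{5}$$

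**Lemma 3.** *If $G_N\to G$ vaguely and (B2) holds, then (A) holds, and so does (B1) with $\chi=1$.*

*Proof.* Take an even $\omega\in C_c(\mathbb R^\nu)$ with $0\le\omega\le1$ and $\omega=1$ on a large ball. Multiply the kernels of $S_N(H,Q)$ and $S(H,Q)$ by $\prod_i\omega(\xi_i)$. By (5) and (F2), the $L^2$ error is uniformly small.

Next replace $\hat Q_N$ and $\hat Q$ by $\hat Q_n$, with $n$ large and fixed. The additional error is small for all large $N$. The resulting variables are fixed finite linear combinations of Wick products of the Gaussian variables

$$\int e^{ix\cdot\xi}\omega(\xi)\,Z_{N,j}(d\xi),\qquad x\in\Lambda_n .$$

The covariances of these variables converge, by vague convergence. This proves (A).

For (B1), choose $K$ with $\mu(|\xi|<K)>0$, and let $M_N\to\infty$. Restrict $\mu_N^{\otimes k}$ to the set $\{|\xi_1|>M_N,\ |\xi_2|,\dots,|\xi_k|<K\}$, and let $\sigma_N$ be its image in the torus under $\xi\mapsto\xi_+$. By (5) and Lemma 1, $\int w\,d\sigma_N\to0$.

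A bounded shift on the torus changes $w$ by at most a constant factor. Therefore $\int_{|\xi|>M_N}w\,d\mu_N\to0$. Since $M_N$ was arbitrary, the measures $w\,d\mu_N$ are tight. Hence $\int\hat Q_N\overline{\hat Q'_N}\,dG_N\to\int\hat Q\overline{\hat Q'}\,dG$, which is (B1). ∎

**Proof that (B) implies (A).** Replace $X$ by $\chi X$. Lemma 2 gives $G_N\to G$ vaguely, and Lemma 3 applies. ∎

The next lemma is needed in Section 5.

**Lemma 4.** *If $G_N\to G$ vaguely and (A) holds, then (B2) holds.*

*Proof.* Choose a set $\mathcal V$ of $k(d-1)+1$ unit vectors, any $d$ of which are independent. Let $g_1,\dots,g_k$ be positive semidefinite Hermitian matrices of trace one. Each $g_i$ annihilates at most $d-1$ vectors of $\mathcal V$, so some vector of $\mathcal V$ is annihilated by none. By compactness,

$$\sum_{v\in\mathcal V}\prod_{i=1}^kv^\top g_iv\ge c>0$$

uniformly in the $g_i$. Apply this to $g_i=(dG_N/d\mu_N)(\xi_i)$ to get $c\,\mu_N^{\otimes k}\le\sum_{v\in\mathcal V}(G_N^v)^{\otimes k}$.

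The variances of $S_N(h_v,Q)$ converge to those of $S(h_v,Q)$ by (F1). So the measures $|\hat Q_N(\xi_+)|^2d(G_N^v)^{\otimes k}$ are tight, and (5) follows. ∎

## 4. Necessity for even $k$

By (F1), (A) implies (D). We have shown (C) ⇒ (B) ⇒ (A). It remains to prove that (D) implies (C).

Until Step 5 we take $d=1$, so that $r$ and $R$ are even functions. For points $x_1,\dots,x_4$ put $R_{ij}=R(x_j-x_i)$ and

$$U=(U_1,U_2,U_3)=(R_{12}R_{34},\ R_{13}R_{24},\ R_{14}R_{23}).$$

Define $U_N$ in the same way from $r_N$. By (4), the density of the fourth moment is

$$P(U)=\sum_{\beta_1+\beta_2+\beta_3=k}\frac{k!^4}{(\beta_1!\beta_2!\beta_3!)^2}\,U^\beta .$$

All coefficients are positive. Consequently:

$$\text{if }U_2,U_3>0\text{ and }U_1\ne0,\text{ then }P(U)-P(-U_1,U_2,U_3)\text{ is non-zero, with the sign of }U_1.\tag{6}$$

Call a set *regular* if it is a bounded Borel set whose boundary is Lebesgue null.

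**Lemma 5.** *Suppose that the covariances of the $S_N(H_k,Q)$ converge to those of the $S(H_k,Q)$. Then $\int_qr_N^k\,dm_N\to\int_qR^k$ for regular $q\subset\mathbb R^\nu$. For regular $E\subset\mathbb R^{4\nu}$ and $|\beta|=k$,*

$$\limsup_N\int_E|U_N^\beta|\,dm_N^{\otimes4}\le\int_E|U^\beta| .$$

*Proof.* The measures $r_N(x-y)^k\,m_N(dx)m_N(dy)$ are positive and converge on products of boxes. So they converge on regular sets, which gives the first claim.

Partition $\mathbb R^\nu$ into cubes of side $\delta$. Define $F_\delta\ge0$ by letting $F_\delta(x,y)^k$ be the average of $R(x'-y')^k$ over the product of cubes containing $(x,y)$. Let $E_\delta$ be the union of the products of four cubes that meet $E$.

Apply (F3) on each such product, with the $2k$ edges of the monomial $U^\beta$. This bounds the upper limit by $\int_{E_\delta}\prod_{e=ij}F_\delta(x_i,x_j)$. As $\delta\to0$, we have $F_\delta(x,y)\to|R(x-y)|$ in $L^k_{\rm loc}$. By (F3) again, the bound tends to $\int_E|U^\beta|$. ∎

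Now assume (D). Then

$$\int_EP(U_N)\,dm_N^{\otimes4}\to\int_EP(U)\tag{7}$$

for products of boxes. By Lemma 5 and approximation, (7) holds for all regular $E$.

Suppose that $U_1,U_2,U_3\ge0$ on $E$. By Lemma 5, no monomial in (7) can exceed its limiting value asymptotically. Since their sum converges, each of them converges:

$$\lim_N\int_EU_N^\beta\,dm_N^{\otimes 4}=\lim_N\int_E|U_N^\beta|\,dm_N^{\otimes 4}=\int_EU^\beta.\tag{8}$$

Put $s=x_2-x_1$, $t=x_3-x_2$ and $y=x_4-x_3$. We use sets of the form

$$E=\{x_1\in[0,1)^\nu,\ (s,t,y)\in q_1\times q_2\times q_3\},$$

where the $q_i$ are closed cubes parallel to the axes.

Let $\Gamma\subset\mathbb R^\nu\setminus\{0\}$ be any open convex cone on which $R$ does not vanish. If all $q_i\subset\Gamma$, then all six differences $x_j-x_i$, $i<j$, lie in $\Gamma$. So $U_1,U_2,U_3>0$, and (8) applies. We take $\beta=(1,k-1,0)$, for which

$$U_N^\beta=r_N(s)\,r_N(s+t)^{k-1}\,r_N(y)\,r_N(y+t)^{k-1}.\tag{9}$$

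### Step 1. $|r_N|\to|R|$ in $L^k_{\rm loc}$

Let $g$ be a weak limit point of $|r_N|$ in $L^k_{\rm loc}$. By Lemma 5 and lower semicontinuity, $g\le|R|$ almost everywhere.

Apply Hölder's inequality to (9), first in $y$ and then in $t$, and pass to the limit using (8). This gives

$$\int_EU^\beta\le\Big(\int_{q_1}g\Big)\,|q_2|^{1/k}\,\|R\|^{k-1}_{L^k(q_1+q_2)}\,\|R\|_{L^k(q_3)}\,\|R\|^{k-1}_{L^k(q_2+q_3)}.$$

Centre the three cubes at a Lebesgue point $z\in\Gamma$ of $g$, and divide by $|q_1||q_2||q_3|$. Shrink $q_1$, then $q_2$, then $q_3$. We obtain

$$R(z)^2R(2z)^{2k-2}\le g(z)\,|R(z)|\,R(2z)^{2k-2}.$$

So $g(z)\ge|R(z)|$. Every point where $R\ne0$ lies in some such cone, so $g=|R|$ almost everywhere. Thus $|r_N|\to|R|$ weakly. The $L^k$ norms on boxes converge too, so the convergence is strong.

### Step 2. On a cone, the sign of $r_N$ is a character

Fix $\Gamma$. Let $\varepsilon_N$ be the sign of $r_N$, with value $1$ at zeros. By (8), the integral of $|U_N^\beta|-U_N^\beta$ tends to zero. By Step 1, $|U_N^\beta|$ converges in measure to a positive function. Since $k-1$ is odd, (9) gives

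$$\varepsilon_N(s)\varepsilon_N(s+t)=\varepsilon_N(y)\varepsilon_N(y+t)\tag{10}$$

outside a subset of $q_1\times q_2\times q_3$ of $m_N^{\otimes3}$-measure $o(1)$.

Fix a closed cube $K\subset\Gamma$. Choose $q_2\subset\Gamma$ so close to the origin that $K-q_2\subset\Gamma$, and take $q_1=q_3=K-q_2$.

By (10) and Markov's inequality, all $t\in q_2\cap\Lambda_N$ outside a set of measure $o(1)$ are *good* in the following sense. There is a sign $\sigma_N(t)$ such that $\varepsilon_N(s+t)=\sigma_N(t)\varepsilon_N(s)$ for all $s\in q_1$ outside a set of measure $o(1)$, uniformly in good $t$.

Let $\delta$ be a quarter of the smaller of the side lengths of $K$ and $q_2$. For large $N$ and every $h\in\Lambda_N$ with $|h|_\infty\le\delta$, there is a $t$ such that both $t$ and $t+h$ are good. Put $\pi_N(h)=\sigma_N(t)\sigma_N(t+h)$. Taking $s=z-t$ gives

$$\sup_{|h|_\infty\le\delta}m_N\{z\in K:\varepsilon_N(z+h)\ne\pi_N(h)\varepsilon_N(z)\}\to0.\tag{11}$$

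Let $h$, $h'$ and $h+h'$ all lie in this range. For large $N$, uniformly in $h$ and $h'$, we can choose $z\in K\cap(K-h)$ such that $z$ is not exceptional for $h$ or $h+h'$, and $z+h$ is not exceptional for $h'$. Hence

$$\pi_N(h+h')=\pi_N(h)\pi_N(h').$$

Building $h$ from unit lattice steps, we get $\pi_N(h)=\chi_N(Nh)$ for a sign character $\chi_N$.

Consider the cube of side $\delta$ concentric with $K$. By (11), the function $\chi_N(N\cdot)\varepsilon_N$ takes equal values at all pairs of its points outside a set of measure $o(1)$. So on this cube $\varepsilon_N=c_N\chi_N(N\cdot)$ outside a set of measure $o(1)$, for some sign $c_N$.

Every point of $\Gamma$ is the centre of such a cube. On cubes with overlapping interiors the pairs $(c_N,\chi_N)$ agree for large $N$, because distinct pairs give functions that differ on a positive proportion of the lattice. Since $\Gamma$ is connected, one sequence of pairs works throughout $\Gamma$.

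There are finitely many pairs. So every subsequence has a further subsequence on which the pair is a constant $(c,\chi)$. Pass to it and replace $X$ by $\chi X$. Then $r_N\to cR$ in $L^k_{\rm loc}(\Gamma)$.

### Step 3. From the cone to the whole space

Let $R(s_0)\ne0$. Choose $y_0,t_0\in\Gamma$, with $t_0$ so far out that $s_0+t_0\in\Gamma$. Take small cubes $q_1,q_2,q_3$ around $s_0,t_0,y_0$. On $E$, the five differences other than $s$ lie in $\Gamma$. So $U_2,U_3>0$, and $U_1$ has a constant non-zero sign.

Let $J_N=\{s\in q_1:\varepsilon_N(s)\ne c\operatorname{sign}R(s)\}$. By Steps 1 and 2 and (F3),

$$\int_E\big(P(U)-P(U_N)\big)dm_N^{\otimes4}=\int_{E\cap\{s\in J_N\}}\big(P(U)-P(-U_1,U_2,U_3)\big)dm_N^{\otimes4}+o(1).$$

The left side tends to zero by (7). By (6), the integrand on the right has constant sign and is bounded away from zero. Hence $m_N(J_N)\to0$.

Together with Step 1, this gives $r_N\to cR$ in $L^k_{\rm loc}(\mathbb R^\nu)$. Both $R$ and $cR$ are positive definite and non-zero, so $c=1$.

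### Step 4. The character does not depend on the subsequence

For the original field, let $\chi_N$ now minimize the sum in (C). By Steps 2 and 3, the minimum is $o(N^\nu\rho_N^k)$. Since $L(N+1)/L(N)\to1$, the triangle inequality gives

$$\sum_{0<|p|\le N}|\chi_N(p)-\chi_{N+1}(p)|^k\,|R(p)|^k=o(N^{\nu-k\alpha}).$$

For distinct characters this sum has order $N^{\nu-k\alpha}$. So $\chi_N$ is eventually constant. This proves (C) for $d=1$.

### Step 5. Vector valued fields

For a sign character $\chi$, let $\mathcal V_\chi$ be the set of $v\in\mathbb R^d$ such that $\chi(N\cdot)r_N^v\to R^v$ in $L^k_{\rm loc}$. These finitely many sets cover $\mathbb R^d$. If $R^v\not\equiv0$ this is the scalar case, and if $R^v\equiv0$ it follows from the second moments.

The zero sets of finitely many non-zero quadratic forms cannot cover $\mathbb R^d$. So for some $\chi$ the matrices $vv^\top$, $v\in\mathcal V_\chi$, span all symmetric matrices. Replace $X$ by $\chi X$. Then the symmetric part of $r_N$ converges to that of $R$ in $L^k_{\rm loc}$. In particular (B2) holds.

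It remains to treat the antisymmetric part. The mixed second moments give

$$\int_q(u^\top r_Nv)^k\to\int_q(u^\top Rv)^k\tag{12}$$

for all $u,v$ and all boxes $q$. So $r_N$ is bounded in $L^k_{\rm loc}$. Let $\tilde R$ be a weak limit point. It is positive definite and has the same symmetric part as $R$.

By Lemmas 2 and 3, along the corresponding subsequence, (A) holds with $\tilde R$ in place of $R$. By (F1) and (D), the kernels $\tilde R$ and $R$ give the same second and fourth moment densities in (4), almost everywhere.

The second moments show that, for almost every $x$, the product of the bilinear forms $u^\top(\tilde R(x)-R(x))v$ and $u^\top(\tilde R(x)+R(x))v$ vanishes identically. Hence $\tilde R(x)=\epsilon(x)R(x)$ with $\epsilon(x)=\pm1$. Moreover $\epsilon=1$ wherever the symmetric part of $R$ is non-zero.

Choose a unit vector $e$ and a direction $\theta$ with $R^e(\theta)\ne0$. Let $R(s_0)\ne0$. Choose unit vectors $u,v$ with

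$$v^\top R(s_0)u\ne0,\qquad e^\top R(\theta)u>0,\qquad e^\top R(\theta)v>0 .$$

The mixed fourth moment of $h_u,h_v,h_e,h_e$ has density $P(U)$, where now $R_{ij}=v_j^\top R(x_j-x_i)v_i$ and $(v_1,\dots,v_4)=(u,v,e,e)$.

Choose $E$ as in Step 3, with $\Gamma$ a narrow cone around $\theta$. Then $\epsilon=1$ on $\Gamma$, and on $E$ we have $U_1\ne0$ and $U_2,U_3>0$. Equality of the densities reads $P(\epsilon(s)U_1,U_2,U_3)=P(U)$. By (6), $\epsilon=1$ almost everywhere near $s_0$.

Hence $\tilde R=R$, so $r_N\to R$ weakly. By (12) the convergence is strong. This is (2), and Theorem 1 is proved for even $k$. ∎

## 5. Necessity for odd $k$

Let $k=2\ell+1\ge3$ and assume (A). By Lemmas 4 and 3, it is enough to prove that $G_N\to G$ vaguely.

The vectors $v$ with $R^v\equiv0$ form a proper subspace. Fix a basis of unit vectors outside it. The constructions below are made for each basis vector $v$, with the scalar fields $v\cdot X$ and $v\cdot Y$ and the function $h_v$. We suppress $v$ and $h_v$ until Step 4. Thus $G_N$ and $G\neq0$ are positive measures.

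Choose an even, non-negative $\psi\in C_c^\infty$ with $\int\psi=1$ and $\hat\psi>0$ everywhere. A multiple of $(\phi*\phi)(x)e^{-|x|^2}$ will do, for an even bump function $\phi\ge 0$. Put $\psi_n=n^\nu\psi(n\,\cdot)$. By Poisson summation, the lattice Fourier transforms of $\psi_n$ are positive too.

**Lemma 6.** *There is a constant $\gamma>0$ such that the fields*

$$V_n(x)=\gamma^{-1}n^{-(3k-1)\alpha/2}\,S(\psi_n(\cdot-x))^3$$

*satisfy $V_n(\eta):=\int\eta V_n\,dx\to Y(\eta)$ in $L^2$, for every bounded measurable $\eta$ with compact support.*

*Proof.* The stationary field $F(x)=S(\psi(\cdot-x))^3$ has only odd chaos components. A diagram on three vertices with one free leg has edge multiplicities $\ell,\ell,\ell+1$. So the first chaos component is $\int e^{ix\cdot\xi}b(\xi)Z(d\xi)$, where, for some $c>0$,

$$\begin{aligned}b(\xi)&=c\int\hat\psi(\xi+\zeta_1+\zeta_2)\hat\psi(\zeta_3-\zeta_1)\hat\psi(\zeta_2+\zeta_3)\,G^{*\ell}(d\zeta_1)G^{*\ell}(d\zeta_2)G^{*(\ell+1)}(d\zeta_3)\\&=c\int e^{ix\cdot\xi}\psi(x)\psi(y)\psi(z)\,R(x-y)^\ell R(x-z)^\ell R(y-z)^{\ell+1}\,dx\,dy\,dz .\end{aligned}$$

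The two forms agree by mollification, as in (3). The first shows that $\gamma:=b(0)>0$. The second, with (F3), shows that $b$ is bounded and continuous.

Let $K$ be the covariance function of the remaining components of $F$. It is bounded. It is also a sum of diagrams on two groups of three vertices, with at least three edges between the groups. For large $|x|$ each such edge is $O(|x|^{-\alpha})$, and the product of the other edges is integrable by (F3). Hence $|K(x)|\le C|x|^{-3\alpha}$.

The fields $Y$ and $n^{\alpha/2}Y(n\,\cdot)$ have the same law, and under this scaling $V_n(x)$ becomes $\gamma^{-1}n^{\alpha/2}F(nx)$. Therefore

$$E|V_n(\eta)-Y(\eta)|^2=\int|\hat\eta(\xi)|^2\Big|\frac{b(\xi/n)}\gamma-1\Big|^2G(d\xi)+\frac{n^\alpha}{\gamma^2}\iint\eta(x)\eta(y)K(n(x-y))\,dx\,dy .$$

The first term tends to zero by dominated convergence. The second is $O(n^{-2\alpha})$, because $3\alpha\le k\alpha<\nu$. ∎

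### Step 1. Transfer to the lattice

Define $V_{N,n}(x)$ like $V_n(x)$, with $S_N$ in place of $S$. Its restriction to $\Lambda_N$ is stationary.

Fix $n$. By Lemma 2(c), $V_{N,n}\to V_n$ in finite-dimensional distributions, jointly with $S_N(\psi)$ and jointly over the basis vectors. By Lemma 2(b) and (F1), the map $x\mapsto V_{N,n}(x)$ is locally Lipschitz in $L^2$, uniformly in $N$.

Approximation by Riemann sums now gives joint convergence in law of the integrals $V_{N,n}(\eta)$, $\eta\in C_c^\infty$, together with $S_N(\psi)$. Also the covariance functions converge locally uniformly. So the covariances of the box sums converge uniformly over boxes in $[-n,n]^\nu$.

By Lemma 6 we can therefore choose $n(N)\to\infty$ so slowly that $W_N=V_{N,n(N)}$ has two properties.

1. For every $M\in\mathbb N$, $(S_N(\psi),W_N(\psi_M))\to(S(\psi),Y(\psi_M))$ in law.
2. The covariances of the box sums $W_N(Q)$ converge to those of the $Y(Q)$. This includes covariances between different basis vectors.

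All these variables lie in chaoses of order at most $3k$. So in property 1 all moments converge.

Let $\tau_N$ be the spectral measure of $W_N$. By property 2 and Lemma 2,

$$\tau_N\to G\ \text{ vaguely},\qquad\sup_N\int w\,d\tau_N<\infty.\tag{13}$$

By the product formula,

$$W_N(x)=\sum_{j\le3k,\ j\text{ odd}}\int e^{ix\cdot(\xi_1+\dots+\xi_j)}\,b_{N,j}(\xi_1,\dots,\xi_j)\,Z_N(d\xi_1)\cdots Z_N(d\xi_j).$$

The symmetric kernels $b_{N,j}$ are **non-negative**, since they are integrals of positive functions against positive measures. Put $b_N=b_{N,1}$. Orthogonality of the chaoses gives $\tau_N=b_N^2G_N+\tau_N'$ with $\tau'_N\ge0$.

### Step 2. A cumulant identity

Fix $\eta=\psi_M$ and write $W_N(\eta)=\sum_jI_j(f_j)$. The kernels $f_j$ depend on $N$, are non-negative, and are bounded in $L^2$.

The fourth cumulant of $W_N(\eta)$ tends to zero, since $Y(\eta)$ is Gaussian. It is a sum of connected diagrams, all of them non-negative. If $1\le t\le\min(i,j)$ and $t<\max(i,j)$, then the squared contraction norm $\|f_i\otimes_tf_j\|^2$ is one of these diagrams. Hence all such contractions tend to zero.

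Now expand the joint cumulant of $S_N(\psi)$ and $k$ copies of $W_N(\eta)$. Suppose that a connected diagram has $t\ge1$ edges between two vertices carrying $f_i$ and $f_j$. Connectedness forces $t<\max(i,j)$. Merge the two vertices into one vertex carrying $f_i\otimes_tf_j$. By (F2), the diagram tends to zero.

In every other diagram, all legs of the $k$ copies end at the vertex of $S_N(\psi)$, which has $k$ legs. So each copy contributes its first chaos, and there are $k!$ such diagrams.

Introduce the positive measures and functions

$$\lambda_N=\hat\psi_N(\xi_+)\,G_N^{\otimes k},\quad\lambda=\hat\psi(\xi_+)\,G^{\otimes k},\quad B_N=\prod_{i=1}^k\hat\eta_N(\xi_i)b_N(\xi_i),\quad B=\prod_{i=1}^k\hat\eta(\xi_i).$$

Convergence of the joint cumulant says that

$$\int B_N\,d\lambda_N\to\int B\,d\lambda.\tag{14}$$

The field $\rho_N^{-k/2}H_k(X(N\cdot))$ has spectral measure $k!\,G_N^{*k}$, the convolution being taken on the torus. Lemma 2(a) for this field, together with the decay of $\hat\psi_N$, gives

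$$\int d\lambda_N\to\int d\lambda<\infty.\tag{15}$$

### Step 3. $W_N$ is asymptotically equal to $X_N$

Take a subsequence along which $b_N^2G_N$ converges vaguely to a measure $G'$. By (13), $G'\le G$, and the measures $\hat\eta_N^2b_N^2G_N$ are tight. So $\int B_N^2\,d\lambda_N\to\int B^2\hat\psi(\xi_+)\,dG'^{\otimes k}$. Combining this with (14) and (15),

$$0\le\lim_N\int(1-B_N)^2d\lambda_N=\int(1-B)^2d\lambda-\int B^2\hat\psi(\xi_+)\,d\big(G^{\otimes k}-G'^{\otimes k}\big).$$

Let $M\to\infty$. Then $B\to1$ boundedly. Since $\hat\psi>0$ and $G'\le G$, we conclude that $G'=G$. Thus, along the full sequence, $\tau_N'\to0$ vaguely, and

$$\lim_{M\to\infty}\lim_{N\to\infty}\int(1-B_N)^2\,d\lambda_N=0.\tag{16}$$

For vectors $f,g$ in a real Hilbert space and odd $k$,

$$\|f^{\otimes k}-g^{\otimes k}\|\ge2^{1-k}\|f-g\|^k.\tag{17}$$

To see this, pair the left side with $e^{\otimes k}$, where $e=(f-g)/\|f-g\|$, and use $|s^k-t^k|\ge2^{1-k}|s-t|^k$ for real $s,t$.

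Let $D$ be a ball. On $D^k$ the functions $\hat\psi_N(\xi_+)$ are bounded below by a positive constant. Apply (17) in $L^2(D,G_N)$ with $f=1$ and $g=\hat\eta_Nb_N$. By (16),

$$\lim_{M\to\infty}\limsup_{N\to\infty}\|1-\hat\eta_Nb_N\|_{L^2(D,G_N)}=0 .$$

Also $\|(1-\hat\eta_N)b_N\|_{L^2(D,G_N)}\le\tau_N(D)^{1/2}\sup_D|1-\hat\eta_N|$, which vanishes in the same double limit. Hence $\|1-b_N\|_{L^2(D,G_N)}\to0$.

The spectral measure of $W_N-X_N$ is $(b_N-1)^2G_N+\tau_N'$. We have shown that it tends to zero vaguely.

### Step 4. Conclusion

Restore the basis vectors $v_1,\dots,v_d$. By property 2 and Lemma 2, the matrix spectral measure of $(W_N^{v_i})_i$ converges vaguely to that of $(v_i\cdot Y)_i$. By Step 3 and the Cauchy–Schwarz inequality, the matrix spectral measure of $(v_i\cdot X_N)_i$ has the same limit. So $G_N\to G$ vaguely, and (B) follows.

With the example in Section 1, this completes the proof of Theorem 1. ∎

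## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Here $R$ is a positive multiple of $|x|^{-\alpha}$. Suppose that $ES_N^2\to ES_0^2$. By stationarity and regular variation of $\rho_N$, the variance of $S_N(H_k,Q)$ converges to that of $S(H_k,Q)$ for every interval $Q$. In dimension one, the covariance of two interval sums is a linear combination of four such variances. So Lemma 5 applies.

Since $R>0$, Lemma 5 gives

$$\limsup_NE\prod_{i=1}^4S_N(H_k,Q_i)\le E\prod_{i=1}^4S(H_k,Q_i)\tag{18}$$

for all intervals $Q_i$. This proves the first assertion.

Suppose also that $ES_N^4\to ES_0^4$. Partition $[0,1)$ into finitely many intervals and expand $ES_N^4$. Every term obeys (18), and the sum converges to the sum of the bounds. So every term converges to its bound.

This gives convergence of the mixed fourth moments for all subintervals of $[0,1)$. Integer shifts, and the identity

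$$S_N(H_k,Q)=T(\rho_{TN}/\rho_N)^{k/2}S_{TN}(H_k,Q/T),\qquad T\in\mathbb N,$$

extend it to all intervals. Thus (D) holds, and Theorem 1 gives (C).

Finally, (C) implies $S_N\to S_0$ in law by Theorem 1, and this implies convergence of the moments by (F1). ∎

**Proof of Theorem 3.** We use the reduction principle of [T1, DM]. Put $\tilde H=H-H^{(k)}$. With the operator norm we have $\|r(p)\|\le1$ and

$$|E\tilde H(X(p))\tilde H(X(0))|\le\|r(p)\|^{k+1}E\tilde H(X(0))^2.\tag{19}$$

Indeed, rotate $X(p)$ and $X(0)$ separately so that $r(p)$ becomes diagonal, and expand in Hermite products. Compare [A, Lemma 1].

(i) By (19),

$$ES_N(\tilde H,Q)^2\le C\int_{|x|\le C}\|r_N\|^k\min(1,\rho_N\|r_N\|)\,dm_N .$$

By (2), the functions $\|r_N\|^k$ are locally uniformly integrable. Since $\rho_N\to0$, the right side tends to zero. Theorem 1 applied to $H^{(k)}$ gives the claim.

(ii) Since $r(p)\to0$ and $k$ is even, for each $\delta>0$ we have

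$$\sum_{p,q\in NQ}|r(p-q)|^{k+1}\le\delta\sum_{p,q\in NQ}r(p-q)^k+C_\delta N^\nu .$$

So (19) gives $\|S_N(\tilde H,Q)\|_2=o(1+\|S_N(H_k,Q)\|_2)$.

Suppose that $\|S_N(H_k,Q)\|_2\to\infty$ along a subsequence. The sequence $S_N(H,Q)$ is tight, and $H^{(k)}$ is a non-zero multiple of $H_k$. So $S_N(H_k,Q)/\|S_N(H_k,Q)\|_2\to0$ in probability along that subsequence, which contradicts (F1).

Hence $S_N(\tilde H,Q)\to0$ in $L^2$, and the assumed convergence also holds for $H_k$. Theorem 1, or Theorem 2 when $\nu=1$, gives (C). ∎
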